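\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite,hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cu}{\C^{\times}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpu}{\mathbb{F}_p^{\times}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\conj}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Uncertainty for functions with symmetry]{A polynomial proof of the uncertainty principle for functions with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

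\begin{abstract}
Garcia, Karaali, and Katz sharpened the Bir\'o--Meshulam--Tao uncertainty principle for functions on a prime field that transform by a character under a multiplicative subgroup. We prove their theorem by counting the roots of one polynomial over that field. The proof is short and self-contained: it assumes neither Chebotar\"ev's theorem on Fourier minors nor the Bir\'o--Meshulam--Tao principle, and it uses no arithmetic of cyclotomic fields. The sharpness of the bounds and the nonvanishing of the minors of compressed Fourier matrices follow from the same count.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p$ be a prime and let $\zeta=\exp(2\pi i/p)$. A theorem of Chebotar\"ev says that all square submatrices of $[\zeta^{rs}]_{r,s\in\Fp}$ are invertible; see \cite{SL} for its history. An equivalent statement, found independently by Bir\'o, Meshulam, and Tao (see \cite{Frenkel,Tao}), is that each nonzero $f\colon\Fp\to\C$ satisfies
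\begin{equation}\label{eq:BMT}
|\supp(f)|+|\supp(\ft f)|\geq p+1,
\qquad\text{where}\quad
\ft f(b)=\sum_{x\in\Fp}f(x)\zeta^{-bx}.
\end{equation}
Garcia, Karaali, and Katz \cite{GKK} extended both statements to functions with multiplicative symmetry, and deduced their extensions from Chebotar\"ev's theorem. We give a direct proof, which contains the two classical statements as the case of no symmetry.

\subsection{Uncertainty principles}

Throughout, $H$ is a subgroup of $\Fpu$ and $\chi\colon H\to\Cu$ is a character. Following \cite{GKK}, we call $f\colon\Fp\to\C$ \emph{$\chi$-symmetric} when $f(hx)=\chi(h)f(x)$ for all $h\in H$ and $x\in\Fp$. For odd $p$, the two characters of $\{1,-1\}$ give the even and the odd functions. The main result of \cite{GKK} is the following \emph{strong uncertainty principle}.

\begin{theorem}[{\cite[Theorem 1.5]{GKK}}]\label{thm:main}
Let $f\colon\Fp\to\C$ be nonzero and $\chi$-symmetric. Then
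\[
|\supp(f)|+|\supp(\ft f)|\geq
\begin{cases}
p+|H|-1 & \text{if $\chi\neq1$},\\
p+2|H|-1 & \text{if $\chi=1$ and both of $f(0),\ft f(0)$ are zero},\\
p+|H| & \text{if $\chi=1$ and exactly one of them is zero},\\
p+1 & \text{if $\chi=1$ and neither of them is zero}.
\end{cases}
\]
\end{theorem}

As noted in \cite[Remark 1.6]{GKK}, three of these bounds follow from \eqref{eq:BMT} by divisibility considerations, but the bound $p+2|H|-1$ does not follow in that way.

The \emph{$H$-orbits} in $\Fp$ are $\{0\}$ and the cosets of $H$ in $\Fpu$, and a union of $H$-orbits is said to be \emph{$H$-closed}. Put
\[
\Omega=\begin{cases}\Fp&\text{if $\chi=1$},\\ \Fpu&\text{if $\chi\neq1$}.\end{cases}
\]
Both supports in Theorem \ref{thm:main} are $H$-closed subsets of $\Omega$, and they obey no further constraints.

\begin{theorem}[{\cite[Theorem 1.9]{GKK}}]\label{thm:sharp}
Let $A$ and $B$ be $H$-closed subsets of $\Omega$. If $\chi\neq1$, assume that $|A|+|B|\geq p+|H|-1$. If $\chi=1$, assume that $|A|+|B|$ is at least $p+2|H|-1$, $p+|H|$, or $p+1$, according as none, one, or both of the sets contain $0$. Then some $\chi$-symmetric $f$ has $\supp(f)=A$ and $\supp(\ft f)=B$.
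\end{theorem}

\subsection{Nonvanishing minors}

Let $R$ and $S$ be systems of representatives for the $H$-orbits in $\Omega$. The associated \emph{compressed Fourier matrix} is
\begin{equation}\label{eq:matrix}
\bigg[\sum_{h\in H}\chi(h)\zeta^{hrs}\bigg]_{r\in R,\ s\in S}.
\end{equation}

\begin{theorem}[{\cite[Theorem 5.5]{GKK}}]\label{thm:minors}
Every minor of \eqref{eq:matrix} is nonzero.
\end{theorem}

For $H=\{1\}$ this is Chebotar\"ev's theorem. For odd $p$ and $H=\{1,-1\}$ the entries are $2\cos(2\pi rs/p)$ or $2i\sin(2\pi rs/p)$, so after rescaling rows and columns the theorem covers the discrete cosine and sine matrices of modulus $p$.

\subsection{The method and earlier proofs}

The only earlier proof of Theorem \ref{thm:main} in full that we know is the one in \cite{GKK}. It recasts the theorem as the bijectivity of a family of linear maps, and applies Chebotar\"ev's theorem twice, to a kernel and to a cokernel. Emmrich and Kunis \cite{EK} also derive a cosine case from Chebotar\"ev's theorem. The simplest proof we know of that theorem is due to Frenkel \cite{Frenkel}, and was also found by Goldstein, Guralnick, and Isaacs \cite[Section 6]{GGI}. It combines the isomorphism $\Z[\zeta]/(1-\zeta)\cong\Fp$, an inductive bound on the multiplicity of a root of a sparse polynomial, and a descent.

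Our argument replaces this whole chain with one observation: modulo $p$, a sum of $m$ exponentials behaves like a polynomial function of degree less than $m$. Counting the roots of the polynomial gives \eqref{eq:BMT}. If $f$ is invariant under $H$, then the polynomial is a polynomial in $X^{|H|}$, so a root at the origin has multiplicity at least $|H|$. This is the source of the bound $p+2|H|-1$.

The idea of sending $\zeta$ to $1$ in characteristic $p$ is not ours. It drives the proofs in \cite{Frenkel,GGI,Tao}, and those in \cite{Frenkel,GGI} are the closest to the present one; see also \cite[Section 4]{EKL}. The root count below is a counterpart of their multiplicity bound, through the correspondence, familiar in coding theory, between the ideals of $\Fp[X]/(X-1)^p$ and the polynomial functions of bounded degree. For Boolean functions, a bound on the degree modulo $2$ in terms of the size of the Fourier support appears in \cite{BC}. We depart from the earlier proofs in two ways. We treat the reduced function as the values of a polynomial rather than as its coefficients, which makes the symmetry visible in the degree. We also obtain the reduction from the standard fixed point count for a group of order $p$. This applies directly to arbitrary complex values, and removes the need for the irreducibility of the cyclotomic polynomial, for a passage to $\Z[\zeta]$, and for the descent.

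\subsection{Organization of the paper}

Section \ref{sec:prelim} records two Fourier identities. Section \ref{sec:poly} constructs the polynomial and counts its roots. Section \ref{sec:proofs} reads off Theorem \ref{thm:main}, and then Theorems \ref{thm:minors} and \ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

Write $d=|H|$. The group $H$ is cyclic and consists of all the $d$th roots of unity in $\Fp$. Hence $x^d=y^d$ if and only if $x$ and $y$ lie in the same $H$-orbit.

The exponentials $x\mapsto\zeta^{bx}$, for $b\in\Fp$, form a basis for the complex functions on $\Fp$, and the expansion of $f$ in this basis is
\begin{equation}\label{eq:inversion}
f(x)=\frac1p\sum_{b\in\Fp}\ft f(b)\zeta^{bx}.
\end{equation}
If $f$ is $\chi$-symmetric, then the substitution $x\mapsto h^{-1}x$ in the definition of $\ft f$ gives
\begin{equation}\label{eq:dual}
\ft f(hb)=\conj{\chi(h)}\,\ft f(b)\qquad\text{for $h\in H$ and $b\in\Fp$}.
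\end{equation}
Thus $\supp(f)$ and $\supp(\ft f)$ are $H$-closed. If $\chi\neq1$, then taking $h$ with $\chi(h)\neq1$ shows that $f(0)=\ft f(0)=0$. So both supports always lie in $\Omega$.

\section{From exponentials to polynomials}\label{sec:poly}

\subsection{Reduction modulo $p$}

The first step does not involve symmetry.

\begin{lemma}\label{lem:poly}
For each nonzero $f\colon\Fp\to\C$ there is a nonzero $P\in\Fp[X]$ with
\[
\deg P<|\supp(\ft f)|
\]
such that $P(x)=0$ whenever $f(x)=0$, and $P(x)=P(y)$ whenever $f(x)=f(y)$.
\end{lemma}

\begin{proof}
Let $M$ be the additive subgroup of $\C$ generated by the finitely many numbers $\zeta^jf(x)$. Then $\zeta M=M$ and $M\cong\Z^r$ for some $r\geq1$. Multiplication by $\zeta$ induces an action of a group of order $p$ on the $p^r$ elements of $\Hom(M,\Fp)$, so the number of fixed points is divisible by $p$. The zero map is one of them. Hence there is also a nonzero additive map $\lambda\colon M\to\Fp$ with
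\begin{equation}\label{eq:lambda}
\lambda(\zeta z)=\lambda(z)\qquad\text{for all $z\in M$}.
\end{equation}
Let $P\in\Fp[X]$ be the polynomial of degree less than $p$ with $P(x)=\lambda(f(x))$ for all $x\in\Fp$. It has the two required properties concerning values. It is nonzero, since otherwise \eqref{eq:lambda} would make $\lambda$ vanish on every generator of $M$.

It remains to bound the degree. Let $B=\supp(\ft f)$ and let $T$ be the shift $(Tu)(x)=u(x+1)$. Since $T-\zeta^b$ annihilates $x\mapsto\zeta^{bx}$, equation \eqref{eq:inversion} gives
\[
\prod_{b\in B}(T-\zeta^b)\,f=0.
\]
Expand the product and apply $\lambda$. By \eqref{eq:lambda}, each power of $\zeta$ is replaced by $1$, so $(T-1)^{|B|}P$ vanishes on $\Fp$. On the other hand, if $P$ has degree $D$ and leading coefficient $c$, then $(T-1)^DP$ is the constant $D!\,c$, which is nonzero because $D<p$. Therefore $D<|B|$.
\end{proof}

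\subsection{Counting roots}

Lemma \ref{lem:poly} shows that $f$ has fewer than $|\supp(\ft f)|$ zeros, which is \eqref{eq:BMT}. In the presence of symmetry, every orbit of zeros in $\Omega$ counts $d$ times, even the orbit $\{0\}$.

\begin{proposition}\label{prop:count}
If a nonzero $\chi$-symmetric function $f$ vanishes on $k$ of the $H$-orbits in $\Omega$, then $|\supp(\ft f)|>kd$.
\end{proposition}

\begin{proof}
It suffices to show that the polynomial $P$ of Lemma \ref{lem:poly} has degree at least $kd$. If $\chi\neq1$, then the $k$ orbits consist of $kd$ roots of $P$, and we are done.

Suppose that $\chi=1$, and let $h$ generate $H$. The polynomials $P(hX)$ and $P(X)$ agree on $\Fp$ and have degree less than $p$, so they are equal. Comparing coefficients gives $P(X)=Q(X^d)$ for some nonzero $Q\in\Fp[X]$. Distinct orbits have distinct $d$th powers, so $Q$ has at least $k$ roots, and $\deg P=d\deg Q\geq kd$.
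\end{proof}

\section{The strong uncertainty principle and its companions}\label{sec:proofs}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ vanish on exactly $k$ of the $H$-orbits in $\Omega$. Then
\[
|\supp(f)|=
\begin{cases}
p-kd-1&\text{if $\chi\neq1$},\\
p-kd+d-1&\text{if $\chi=1$ and $f(0)=0$},\\
p-kd&\text{if $\chi=1$ and $f(0)\neq0$}.
\end{cases}
\]
Proposition \ref{prop:count} gives $|\supp(\ft f)|\geq kd+1$. If $\ft f(0)=0$, as is always the case when $\chi\neq1$, then $\supp(\ft f)$ is a union of cosets of $H$, and so $|\supp(\ft f)|\geq kd+d$. Adding the two sizes gives each of the four bounds.
\end{proof}

\begin{example}
Let $p$ be odd, let $H$ be the group of nonzero squares, and let $\chi=1$. The Legendre symbol $f$ is $\chi$-symmetric, and both $f$ and $\ft f$ have support $\Fpu$, so the bound $p+2d-1=2p-2$ is attained. By Euler's criterion, the polynomial in Lemma \ref{lem:poly} is a constant multiple of $X^d$. The single zero of $f$ has become a root of multiplicity $d$.
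\end{example}

\subsection{Minors of compressed Fourier matrices}

\begin{proof}[Proof of Theorem \ref{thm:minors}]
Suppose that the submatrix with rows $I\subseteq R$ and columns $J\subseteq S$ is singular, where $|I|=|J|=k\geq1$. Then there are $c_s\in\C$, not all zero, for which
\[
f(x)=\sum_{s\in J}c_s\sum_{h\in H}\chi(h)\zeta^{hsx}
\]
vanishes on $I$. For $s\in J$, the coefficient of the exponential $\zeta^{sx}$ in $f$ is $c_s$ if $s\neq0$, and is $dc_0$ if $s=0$ (which occurs only when $\chi=1$). Thus $f\neq0$. This function is $\conj\chi$-symmetric, so it vanishes on the $k$ orbits represented by $I$. It involves at most $kd$ exponentials, so $|\supp(\ft f)|\leq kd$. This contradicts Proposition \ref{prop:count} for the character $\conj\chi$.
\end{proof}

\subsection{Sharpness}

Here we adapt the argument by dimension counting and generic combinations that Tao \cite{Tao} used for $H=\{1\}$.

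\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\nu(E)$ be the number of orbits in an $H$-closed set $E$, and let $n=\nu(\Omega)$. Since $|E|\leq d\,\nu(E)$, Proposition \ref{prop:count} shows that
\begin{equation}\label{eq:orbits}
\nu(\supp(f))+\nu(\supp(\ft f))\geq n+1
\end{equation}
for each nonzero $\chi$-symmetric $f$. If $e\in\{0,1,2\}$ of the sets $A$ and $B$ contain $0$, then
\[
|A|+|B|=d\big(\nu(A)+\nu(B)\big)-e(d-1).
\]
We have $p=dn+1$ if $\chi\neq1$ and $p=dn-d+1$ if $\chi=1$, so in every case the assumed lower bound for $|A|+|B|$ equals $d(n+1)-e(d-1)$. Thus $\nu(A)+\nu(B)\geq n+1$. In particular, $A$ and $B$ are nonempty.

Let $V$ be the space of $\chi$-symmetric $f$ with $\supp(f)\subseteq A$ and $\supp(\ft f)\subseteq B$. Given $x\in A$ and $y\in B$, choose $H$-closed sets $A'\subseteq A$ and $B'\subseteq B$ with $x\in A'$, $y\in B'$, and $\nu(A')+\nu(B')=n+1$. The $\chi$-symmetric functions supported in $A'$ form a space of dimension $\nu(A')$. By \eqref{eq:dual}, the requirement $\supp(\ft f)\subseteq B'$ amounts to $n-\nu(B')=\nu(A')-1$ linear equations, so it has a nonzero solution $f$ in that space. By \eqref{eq:orbits}, the supports of $f$ and $\ft f$ are all of $A'$ and $B'$. Hence $f\in V$, $f(x)\neq0$, and $\ft f(y)\neq0$.

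Each of the conditions $f(x)=0$ for $x\in A$ and $\ft f(y)=0$ for $y\in B$ therefore defines a proper subspace of $V$. A complex vector space is not a finite union of proper subspaces, so some $f\in V$ satisfies none of these conditions.
\end{proof}

\begin{remark}
Over a field of order $p^m$ with $m>1$, the reduction in Lemma \ref{lem:poly} produces a polynomial in $m$ variables, and the root count is no longer available. The analogue of Theorem \ref{thm:main} can indeed fail over such fields. See \cite[Section 6]{GKK} and \cite{DO} for cases in which it has been decided.
\end{remark}

\end{document}
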